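\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{.--}{.5em}{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\hol}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V_0^f}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\derlog}{\operatorname{Der}(\log f)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Logarithmic differential operators and\\ logarithmic symbols\\ relative to a non-free divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
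\maketitle

\section*{Introduction}

This paper extends the structure theorem for logarithmic differential operators from free divisors to a large class of non-free divisors with non-isolated singularities. It also determines the orders and dimensions in which the graded form of that theorem survives with no hypothesis on the divisor.

Let $f$ be a holomorphic germ on $(\CC^n,0)$, and let $\V$ be the ring of differential operators that preserve all powers of the ideal $(f)$. The filtration by the order gives maps
\begin{equation}\label{chain}
\Sym^k\derlog\ \stackrel{\kappa}{\longrightarrow}\ \Gr^k\V\ \subset\ \bigl(\Sym^k\derlog\bigr)^{**}.
\end{equation}
We call the elements of the last module \emph{logarithmic symbols}. Calder\'on-Moreno \cite[2.1.4, 2.1.6]{cal} proved that, for a free divisor, logarithmic derivations generate $\V$ and $\kappa$ is bijective. The three modules in (\ref{chain}) then coincide.

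Schulze \cite{sch} asked for which divisors $\V$ is generated by derivations. He gave a sufficient condition, and applied it to isolated quasi-homogeneous surface singularities and to four generic planes in $\CC^3$. He also showed that generation fails for five generic planes. His condition requires $\Sym\derlog$ to be torsion-free, which is already false for a quadric cone in $\CC^4$. Our method does not need this. The contents of the paper are as follows.

The first section identifies the logarithmic symbols with the kernel of a locally nilpotent derivation. It introduces a condition (L) on the kernels of all powers of this derivation, which strengthens the condition that the Jacobian ideal be of linear type.

In the second section we show that (L) is stable under sums and products of functions in separate variables.

The third section contains the main result, theorem \ref{structure}. Logarithmic derivations generate $\V$, compatibly with the order, for every germ obtained by sums and products in separate variables, and by powers, from free germs of linear Jacobian type and isolated quasi-homogeneous singularities. For sums we prove converses. Theorem \ref{exact} gives an exact criterion, and theorem \ref{freesum} makes it explicit for free summands: \emph{if $f=g_1+\cdots+g_r$ is a sum of $r\ge2$ singular free germs in separate variables, one of which is Euler homogeneous, then $\V$ is generated by derivations if and only if every $g_i$ is of linear Jacobian type.} We do not classify all divisors for which derivations generate.

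Finally, we study the inclusion in (\ref{chain}) for an arbitrary divisor. Equality there would be the natural structure theorem without any freeness assumption. We prove that \emph{equality holds in order $k$ for all divisors in dimension $n$ if and only if $k\le2$ or $n\le2$} (theorem \ref{sharp}). In order three there is a single explicit obstruction, with values in the Tjurina algebra. It can be non-zero for an isolated surface singularity.

Two ideas come from invariant theory. The treatment of sums is modelled on the classical construction of joint covariants by transvection. The symbols in the last section are modelled on the invariants in Roberts' counterexample to Hilbert's fourteenth problem \cite{rob}.

\section{Notations and Preliminaries}

Let $\hol=\CC\{x_1,\dots,x_n\}$, with maximal ideal $\m$ and field of fractions $K$. Let $\D$ be its ring of differential operators, $F^\bullet$ the filtration by the order, and $\sigma$ the principal symbol. A \emph{germ} is a non-zero element $f\in\m$, not necessarily reduced. It is \emph{singular} if $f\in\m^2$. We put
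\[
J_f=(f_{x_1},\dots,f_{x_n}),\qquad I_f=(f)+J_f,
\]
\[
\V=\{Q\in\D : Q(f^j\hol)\subset f^j\hol\ \text{ for all } j\ge0\}.
\]
The derivations in $\V$ form the module $\derlog$, and $\hol[\derlog]$ denotes the subring of $\V$ that they generate together with $\hol$.

The germ $f$ is \emph{free} if $\derlog$ is a free module \cite{sai}, and \emph{Euler homogeneous} if $f\in J_f$. It is \emph{of linear Jacobian type} if $I_f$ is of linear type, that is, if the map from $\Sym I_f$ onto the Rees algebra of $I_f$ is injective (cf.\ \cite{nar}). Every locally quasi-homogeneous free divisor is of linear Jacobian type \cite{cn}.

\subsection{Syzygies and the condition (L)}\label{secL}

Let $a=(a_1,\dots,a_l)$ generate a non-zero ideal $I\subset\hol$. We associate with $a$ the graded ring $S=\hol[\xi_1,\dots,\xi_l]$ and
\[
N=\sum_i a_i\frac{\partial}{\partial\xi_i},\qquad Z=S_1\cap\ker N,\qquad \p=ZS .
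\]
Thus $Z$ is the module of syzygies of $a$, and $S/\p=\Sym I$. The ideal of the Rees algebra is $S\cap\p K[\xi]$. It is a prime of height $l-1$, generated by the forms $H$ with $H(a)=0$. We write $\hol[Z]=\bigoplus_k Z^k$ for the subalgebra of $S$ generated by $Z$.

\begin{definition}
The ideal $I$ satisfies \emph{condition} (L) if
\begin{equation}\label{L}
\ker N^{q+1}=\hol[Z]\cdot S_{\le q}
\end{equation}
for every $q\ge0$. A germ $f$ is \emph{of type} (L) if $I_f$ satisfies (L).
\end{definition}

The inclusion $\supset$ always holds. For each $q$, the truth of (\ref{L}) is unchanged by an invertible $\hol$-linear change of the generators, and by adjoining or removing a generator equal to zero. Since $\hol$ is local, it depends only on $I$.

\begin{lemma}\label{torsion}
The ideal $I$ satisfies (L) if and only if $S/\p^m$ is torsion-free over $\hol$ for all $m\ge1$. In particular, (L) implies linear type.
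\end{lemma}

\begin{proof}
Choose a $K$-basis $\zeta,z_2,\dots,z_l$ of the linear forms, with $N\zeta=1$ and $z_i\in Z$. Then $N=\partial/\partial\zeta$. So a form of degree $k\ge q$ is killed by $N^{q+1}$ exactly when it lies in $\p^{k-q}K[\xi]$. The part of degree $k$ of the right side of (\ref{L}) is $Z^{k-q}S_q=(\p^{k-q})_k$. Hence (L) says that $S\cap\p^mK[\xi]=\p^m$ for all $m$.
\end{proof}

\subsection{Logarithmic symbols}\label{secsym}

For the ideal $I_f$ we take $a=(-f,f_{x_1},\dots,f_{x_n})$, and call the variables $s,\xi_1,\dots,\xi_n$. The map $\delta\mapsto(\delta(f)/f)s+\sigma(\delta)$ identifies $\derlog$ with $Z$. Put
\[
R=\ker N=\bigoplus_kR_k .
\]
The module $R_k$ is the kernel of a map of finite free modules, so it is reflexive. At a prime of height one, $Z$ is a direct summand of $S_1$, and there $R_k$ agrees with $\Sym^kZ$. Hence $R_k=(\Sym^k\derlog)^{**}$, and this is also the reflexive hull of $Z^k$. An element $P\in R$ is determined by $p=P|_{s=0}$, through $P=p(\xi+s\,df/f)$.

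For $j\ge1$, consider the $\hol$-linear operators on $S$
\[
N_j=\sum_{i_1,\dots,i_j}f_{x_{i_1}\cdots x_{i_j}}\,\partial_{\xi_{i_1}}\cdots\partial_{\xi_{i_j}}-f\,\partial_s^j .
\]
Note that $N_1=N$. The \emph{total symbol} of $\sum c_{i\alpha}s^i\partial_x^\alpha\in\D[s]$ is $\sum c_{i\alpha}s^i\xi^\alpha$.

\begin{lemma}\label{total}
Sending $Q$ to the total symbol of $f^{-s}Qf^s$ gives an isomorphism of $\hol$-modules
\[
F^k\V\ \cong\ \Bigl\{T\in S_{\le k} : \sum_{j\ge1}\frac1{j!}N_jT=0\Bigr\}.
\]
Taking the part of degree $k$ gives inclusions $Z^k\subset\Gr^k\V\subset R_k$, where $Z^k$ is the image of $\kappa$.
\end{lemma}

\begin{proof}
For $Q\in F^k\D$, the operator $Q(s)=f^{-s}Qf^s$ has degree at most $k$ in $(s,\partial_x)$, with coefficients in $\hol[1/f]$. We have $Q\in\V$ if and only if $Q(j)\in\D$ for all integers $j\ge0$, that is, if and only if $Q(s)\in\D[s]$. Moreover,
\[
Q(s)f=fQ(s+1).
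\]
Conversely, if an element $Q(s)\in\D[s]$ satisfies this identity, then $Q(0)f^j=f^jQ(j)$ for all $j\ge 0$. So $Q(0)\in\V$ and $Q(s)=f^{-s}Q(0)f^s$. By the formulas of Leibniz and Taylor, the identity is equivalent to the stated equation for the total symbol $T$. The component of degree $k-1$ of that equation is $NT_k=0$.
\end{proof}

\begin{lemma}\label{euler}
If the kernel of the map from $\Sym I_f$ to the Rees algebra is nilpotent, then $f$ is Euler homogeneous. In particular, germs of type (L) are Euler homogeneous.
\end{lemma}

\begin{proof}
Every germ $f$ is integral over $J_f$ \cite[\S7.1]{hs}. So there is a form $H\in S$, monic in $s$, with $H(a)=0$. A power of $H$ lies in $ZS$. Evaluating at $x=0$, $\xi=0$, $s=1$, we find an element of $Z$ whose coefficient of $s$ is a unit.
\end{proof}

\section{Germs of type (L)}

\subsection{The basic examples}

The next lemma is a form of the first fundamental theorem for ${\rm SL}_2$ (cf.\ \cite{wey}). The case $q=0$ is also known as Nowicki's conjecture; see \cite{kho,kur} for proofs and \cite{ghkn} for the corresponding Rees algebra.

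\begin{lemma}\label{fft}
Let $N=\sum Y_i\,\partial/\partial\xi_i$ act on $\CC[Y,\xi]=\CC[Y_1,\dots,Y_l,\xi_1,\dots,\xi_l]$, and put $w_{ij}=Y_i\xi_j-Y_j\xi_i$.
\begin{enumerate}
\item[a)] $\ker N^{q+1}=\CC[Y,w_{ij}]\cdot\CC[\xi]_{\le q}$.
\item[b)] $N$ maps the forms of bidegree $(j,j+1)$ in $(Y,\xi)$ onto those of bidegree $(j+1,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $N$ and $\sum\xi_i\,\partial/\partial Y_i$ generate a locally finite action of $\mathfrak{sl}_2$. Assertion b) is the bijectivity of $N$ from weight $-1$ to weight $1$.

Let $M_d=\bigoplus_{j=0}^dN^j\CC[\xi]_d$. It is a sum of irreducible representations of dimension $d+1$, and its elements killed by $N^{q+1}$ are those of degree at most $q$ in $\xi$. Modulo the invariants $w_{ij}$, the monomial $Y^\alpha\xi^\beta$ is a non-zero multiple of $N^{|\alpha|}\xi^{\alpha+\beta}$. By induction on the degree, the equivariant map
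\[
\CC[w_{ij}]\otimes\bigoplus_dM_d\longrightarrow\CC[Y,\xi]
\]
is therefore surjective. It splits by complete reducibility, so it is surjective on the kernels of $N^{q+1}$. This gives a).
\end{proof}

\begin{proposition}\label{blocks}
The following germs are of type (L):
\begin{enumerate}
\item[a)] free germs of linear Jacobian type;
\item[b)] Euler homogeneous germs with an isolated critical point at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) With the generators of section \ref{secsym}, $\p$ is a prime of height $n$ in the regular ring $S$, and it is generated by $n$ elements. So each $\p^i/\p^{i+1}$ is free over $S/\p$, which is torsion-free over $\hol$. Lemma \ref{torsion} applies.

b) The partial derivatives generate $I_f$ and form a system of parameters. So the map $\CC[Y]\to\hol$, $Y_i\mapsto f_{x_i}$, is flat. Kernels commute with flat extension, and the $w_{ij}$ become syzygies. Lemma \ref{fft} a) gives (L).
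\end{proof}

\subsection{Sums and products}\label{secsum}

Here $\hol'=\CC\{x\}$, $\hol''=\CC\{y\}$ and $\hol=\CC\{x,y\}$, for two separate sets of variables. The objects of section \ref{secL} attached to ideals $I'\subset\hol'$ and $I''\subset\hol''$ carry one or two primes. We write $S'=\hol'[\xi]$ and $S''=\hol''[\eta]$.

Recall that the external product
\[
M'\boxtimes M''=(M'\otimes_{\hol'}\hol)\otimes_{\hol''}M''
\]
is exact in each variable, on finite modules and hence on their direct sums. In particular, $I'\hol\cap I''\hol=I'I''\hol$.

\begin{proposition}\label{sum}
If $I'$ and $I''$ satisfy (L), so does $I'\hol+I''\hol$. Hence, if $g(x)$ and $h(y)$ are of type (L), so is $g+h$.
\end{proposition}

\begin{proof}
We join the two systems of generators, so that $S=\hol[\xi,\eta]$ and $N=N'+N''$. In each degree, (\ref{L}) is an equality between a kernel and an image of maps of finite modules. By faithful flatness, we may replace the three local rings by their completions.

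Fix $k$, and put $E'=S'_{\le k}$ and $E''=S''_{\le k}$. These are linearly compact $\CC$-vector spaces. The category of such spaces is dual to that of all vector spaces, so it is abelian and all its exact sequences split. The usual construction of the Jordan form therefore applies to the continuous nilpotent operators $N'$ and $N''$. It gives closed subspaces $E'_i\subset\ker N'^{\,i+1}$ and $E''_j\subset\ker N''^{\,j+1}$ such that
\[
E'=\bigoplus_{i=0}^kE'_i\otimes\frac{\CC[u]}{(u^{i+1})},\qquad
E''=\bigoplus_{j=0}^kE''_j\otimes\frac{\CC[v]}{(v^{j+1})},
\]
where $N'$ acts as $u$ and $N''$ acts as $v$. The completed tensor product contains $S_{\le k}$, and it is
\[
E'\,\widehat\otimes\,E''=\bigoplus_{i,j}\bigl(E'_i\,\widehat\otimes\,E''_j\bigr)\otimes\frac{\CC[u,v]}{(u^{i+1},v^{j+1})}.
\]
Thus an element of $S_{\le k}$ killed by $N^{q+1}$ is a finite sum of elements $\varphi(N',N'')e$, where $e\in E'_i\,\widehat\otimes\,E''_j$ and $\varphi\in\CC[u,v]$ satisfies
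\begin{equation}\label{phi}
(u+v)^{q+1}\varphi\in(u^{i+1},v^{j+1}).
\end{equation}

By hypothesis, $E'_i\subset\hol'[Z']S'_{\le i}$ and $E''_j\subset\hol''[Z'']S''_{\le j}$. Submodules of a finite $\hol$-module are closed. So $e$ is a finite sum of terms $c\,\xi^\alpha\eta^\beta$, with $c\in\hol[Z',Z'']$, $|\alpha|\le i$ and $|\beta|\le j$. Both $N'$ and $N''$ kill $c$. It remains to see that
\[
\varphi(N',N'')\,\xi^\alpha\eta^\beta\in\hol[Z]\,S_{\le q}.
\]
Form the same expression with indeterminates $Y$ in place of the generators of $I'$ and $I''$. By (\ref{phi}), it is still killed by $N^{q+1}$. Now apply lemma \ref{fft} a) and specialize $Y$.

For the last assertion, $g$ and $h$ are Euler homogeneous by lemma \ref{euler}, so $I_{g+h}=I_g\hol+I_h\hol$.
\end{proof}

\begin{proposition}\label{product}
If $g(x)$ and $h(y)$ are of type (L), so are $gh$ and $g^d$ for every $d\ge1$.
\end{proposition}

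\begin{proof}
We have $I_{g^d}=g^{d-1}I_g$. Multiplying all generators by $g^{d-1}$ changes neither side of (\ref{L}), so $g^d$ is of type (L).

By lemma \ref{euler}, $g$, $h$ and $gh$ are Euler homogeneous, and we take their partial derivatives as generators. Choose linear forms $\chi'\in S'$ and $\chi''\in S''$ with $N'\chi'=g$ and $N''\chi''=h$. Put $\lambda=\chi'-\chi''$.

A syzygy for $gh$ is a linear form $z'(\xi)+z''(\eta)$ with $hN'z'+gN''z''=0$. As $g$ and $h$ are coprime, $N'z'=cg$ and $N''z''=-ch$ for some $c\in\hol$. Hence $Z=\hol Z'+\hol Z''+\hol\lambda$, and
\[
\p=\q+\lambda S,\qquad\text{where }\q=\p'S+\p''S .
\]

Let $G'$, $G''$ and $G$ be the graded rings of $S'$, $S''$ and $S$ for the powers of $\p'$, $\p''$ and $\q$. By exactness of the external product, $G=G'\boxtimes G''$. By lemma \ref{torsion}, $G''$ is torsion-free over $\hol''$. Over the field of fractions of $\hol''$ it becomes a polynomial ring in which $\chi''$ is a variable. So multiplication by $\chi''$ is injective on $G''$.

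By looking at the highest degree in $\eta$, we deduce that $\lambda$ is injective on $G$ and on $G/gG=(G'/gG')\boxtimes G''$. Also, $g$ is injective on $G'$, hence on $G$. It follows that $g$ is injective on $G/\lambda G$. Indeed, $gu=\lambda v$ gives $v=gv_1$, and then $u=\lambda v_1$. By symmetry, $h$ is injective on $G/\lambda G$ too.

Since $\lambda$ is injective on $G$, the module $S/(\q^m+\lambda S)$ has a finite filtration whose quotients are graded pieces of $G/\lambda G$. For the same reason, and because $\p^m=\q^m+\lambda\p^{m-1}$, the sequence
\[
0\to S/\p^{m-1}\stackrel{\lambda}{\longrightarrow}S/\p^m\longrightarrow S/(\q^m+\lambda S)\to0
\]
is exact. By induction on $m$, $gh$ is injective on $S/\p^m$. After inverting $gh$, the ideal $I_{gh}$ becomes the unit ideal, and $S/\p^m$ becomes projective over $\hol[1/gh]$. So $S/\p^m$ is torsion-free, and lemma \ref{torsion} applies.
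\end{proof}

\section{Logarithmic operators relative to sums and products}

\subsection{The Structure Theorem}

Let $\mathcal C$ be the smallest class of germs, in any number of variables, such that:
\begin{enumerate}
\item[a)] $\mathcal C$ contains the free germs of linear Jacobian type, and the Euler homogeneous germs with an isolated critical point;
\item[b)] if $g(x)$ and $h(y)$ belong to $\mathcal C$, so do $g(x)+h(y)$, $g(x)h(y)$ and $g^d$ for $d\ge1$.
\end{enumerate}

\begin{theorem}\label{structure}
Let $f$ belong to $\mathcal C$ or, more generally, be of type (L). Then every logarithmic operator of order $k$ is an $\hol$-linear combination of products of at most $k$ logarithmic derivations. In particular,
\[
\V=\hol[\derlog].
\]
Moreover, $\Gr^k\V=(\Sym^k\derlog)^{**}$ for all $k$, and the ring $\V$ is left and right Noetherian.
\end{theorem}

\begin{proof}
The germs in $\mathcal C$ are of type (L), by propositions \ref{blocks}, \ref{sum} and \ref{product}. The case $q=0$ of (\ref{L}) says that $R_k=Z^k$. By lemma \ref{total}, $Z^k=\Gr^k\V=R_k$. So an element of $F^k\V$ differs from a combination of products of $k$ logarithmic derivations by an element of $F^{k-1}\V$, and we conclude by induction on $k$. Finally, $\Gr\V=\hol[Z]$ is Noetherian, hence so is $\V$.
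\end{proof}

\begin{remark}
The class $\mathcal C$ contains:
\begin{enumerate}
\item[a)] the germs $g(x)+t^d$, $g(x)+uv$ and $g(x)+h(y)$, where $g$ and $h$ are quasi-homogeneous equations of locally quasi-homogeneous free divisors, such as free hyperplane arrangements;
\item[b)] all polynomials built from the variables by sums, products and powers, each variable being used once. Examples are the sums of monomials in disjoint sets of variables, and $(x^2+y^3+z^5)u^2+v^3w$.
\end{enumerate}
If $g$ and $h$ are singular and $g$ is reduced, the critical locus of $g+h$ has codimension at least $3$. So $g+h$ defines a normal divisor. This divisor is not free, since freeness would give $\hol/I_{g+h}$ projective dimension at most $2$.
\end{remark}

\subsection{The converse for sums}

We keep the notations of section \ref{secsum}. Let $Z$ be the module of syzygies of the joined generators of $I'$ and $I''$. If $z'(\xi)+z''(\eta)\in Z$, then $N'z'\in I'\hol\cap I''\hol=I'I''\hol$. Therefore
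\begin{equation}\label{restrict}
Z|_{\eta=0}\ \subset\ \hol Z'+I''\hol S'_1 .
\end{equation}

\begin{theorem}\label{exact}
Let $f=g(x)+h(y)$, where $g$ and $h$ are singular and $h$ is Euler homogeneous. The following are equivalent:
\begin{enumerate}
\item[a)] for all $k$, the map $\kappa$ is surjective and $\Gr^k\V$ is reflexive;
\item[b)] $g$ and $h$ are of type (L).
\end{enumerate}
\end{theorem}

\begin{proof}
Condition b) implies a) by proposition \ref{sum} and theorem \ref{structure}.

Assume a). It says that $\ker N=\hol[Z]$ for one, and hence for any, system of generators of $I_f$. We have $I_f=I'\hol+I''\hol$, with $I'=I_g$ and $I''=I_h$, and we use joined generators. Let $b$ be a generator of $I''$ of smallest order $e\ge1$, and let $\eta_1$ be the corresponding variable. If $H\in S'_k$ is killed by $N'^{\,q+1}$, then the form
\[
P=\sum_{j=0}^q\frac{(-1)^j}{j!}\,b^{q-j}\eta_1^j\,N'^{\,j}H
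\]
is killed by $N$. So $P\in Z^k$. Setting $\eta=0$ and using (\ref{restrict}), we get
\[
b^qH\in\sum_j(I'')^j\hol\,Z'^{\,k-j}S'_j .
\]
Expand in powers of $y$, and take the coefficient of a monomial of degree $qe$ that occurs in $b^q$. The terms with $j>q$ do not contribute, so $H\in\hol'[Z']S'_{\le q}$. Thus $I'$ satisfies (L). The argument is symmetric in the proper ideals $I'$ and $I''$.
\end{proof}

The equality $\V=\hol[\derlog]$ is a priori weaker than the surjectivity of $\kappa$, because the leading terms of long products may cancel. The next lemma controls this cancellation.

\begin{lemma}\label{integral}
For any germ $f$, the principal symbol of an operator $Q\in\hol[\derlog]$ is integral over $\hol[\sigma(\derlog)]$.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma(Q)$ lies in every valuation ring $W$ of $K(\xi)$ that contains $\hol[\sigma(\derlog)]$. The module generated by $\derlog$ over the valuation ring $W\cap K$ is free, and has a basis $\delta_1,\dots,\delta_n$ in $\derlog$. Let $B\subset W\cap K$ be the $\hol$-algebra generated by the coordinates of all logarithmic derivations in this basis.

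For logarithmic derivations $\delta$ and $\delta'=\sum c_i\delta_i$, we have
\[
\sum\delta(c_i)\delta_i=[\delta,\delta']-\sum c_i[\delta,\delta_i].
\]
Hence $\delta(B)\subset B$. It follows that $\sum_\alpha B\,\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}$ is a ring, and it contains $Q$. The $\sigma(\delta_i)$ are algebraically independent over $K$, so $\sigma(Q)\in B[\sigma(\delta_1),\dots,\sigma(\delta_n)]\subset W$.
\end{proof}

\begin{proposition}\label{nil}
Let $f=g(x)+h(y)$, where $g$ and $h$ are singular and $h$ is Euler homogeneous. If $\V=\hol[\derlog]$, then the map from $\Sym I_g$ to the Rees algebra of $I_g$ has nilpotent kernel.
\end{proposition}

\begin{proof}
We first reduce to the case where $g$ is Euler homogeneous. Let $\phi_u$ be the flow of a vector field $\chi$ with $\chi(h)=h$. Then
\[
e^ug(x)+h(\phi_u(y))=e^uf .
\]
So the divisor of $e^ug+h$ is isomorphic to the product of the divisor of $f$ with a line. By lemma \ref{total} and flatness, the logarithmic operators of this product are generated by functions, $\partial_u$ and $\V$. Hence the hypothesis holds for $e^ug+h$. The germ $e^ug$ is Euler homogeneous, and $I_{e^ug}$ is the extension of $I_g$. The conclusion descends by faithful flatness.

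Now $g$, $h$ and $f$ are Euler homogeneous, and we take their partial derivatives as generators. Number the variables $y$ so that $b=h_{y_1}$ has the smallest order $e\ge1$ among the $h_{y_j}$. Let $H\in S'$ be a non-zero form of degree $k\ge1$ with $H(dg)=0$. We must show that $H$ lies in every prime $\q\supset\p'$ of $S'$.

Write $\operatorname{ad}_g=[\,\cdot\,,g]$, and choose an operator $\widetilde H$ in the variables $x$ with principal symbol $H$. Then $\operatorname{ad}_g^k\widetilde H=k!\,H(dg)=0$, and also $\operatorname{ad}_h^k(\partial_{y_1}^{k-1})=0$. Put
\[
Q=\sum_{j=0}^{k-1}(-1)^j\operatorname{ad}_g^j(\widetilde H)\,\operatorname{ad}_h^{k-1-j}(\partial_{y_1}^{k-1}).
\]
The sum that gives $[Q,f]$ telescopes to zero, so $Q\in\V$. The operator $Q$ has order $k$, and its symbol $P$ satisfies
\[
NP=0,\qquad P|_{\eta=0}=(k-1)!\,b^{k-1}H .
\]

We have $\sigma(\derlog)=Z\oplus\hol\zeta$, where $\zeta$ is a linear form with $N\zeta=f$. By lemma \ref{integral}, $P$ is integral over $\hol[Z][\zeta]$. But $P\in K[Z]$, and $\zeta$ is transcendental over $K[Z]$. Setting $\zeta=0$ and taking a homogeneous component, we obtain an equation
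\[
P^d+c_1P^{d-1}+\cdots+c_d=0,\qquad c_i\in Z^{ik}.
\]
Map it to $(S'/\q)[[y]]$, sending $\eta$ to $0$. By (\ref{restrict}), the image of $c_i$ has order at least $ike$ in $y$. If $H\notin\q$, the image of $P$ has order exactly $(k-1)e$. The first term of the equation would then have smaller order than all the others, which is impossible.
\end{proof}

\begin{theorem}\label{freesum}
Let $g_1,\dots,g_r$, with $r\ge2$, be singular free germs in separate sets of variables. Suppose that at least one of them is Euler homogeneous, and let $f=g_1+\cdots+g_r$. The following are equivalent:
\begin{enumerate}
\item[a)] every $g_i$ is of linear Jacobian type;
\item[b)] $\kappa:\Sym\derlog\to\Gr\V$ is surjective;
\item[c)] $\V=\hol[\derlog]$.
\end{enumerate}
In particular, a singular free germ $g$ is of linear Jacobian type if and only if the logarithmic operators of $g(x)+t^2$ are generated by derivations.
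\end{theorem}

\begin{proof}
Condition a) implies b) by theorem \ref{structure}, and b) implies c) by induction on the order.

Assume c), with $g_r$ Euler homogeneous. By proposition \ref{nil} and lemma \ref{euler}, the germ $g_1+\cdots+g_{r-1}$ is a combination of its partial derivatives. Setting all variables except those of $g_i$ equal to zero, we see that every $g_i$ is Euler homogeneous.

We may now apply proposition \ref{nil} to $g=g_i$ and $h=f-g_i$. Suppose that $g_i$ has $m$ variables, and use the generators of section \ref{secsym} for $I_{g_i}$. The ideal $\p$ is generated by $m$ elements, because $g_i$ is free. Its radical is the ideal of the Rees algebra, a prime of height $m$. By the unmixedness theorem, this is the only associated prime of $\p$. It contains no non-zero function, so $\Sym I_{g_i}$ is torsion-free. This is a).
\end{proof}

\begin{remark}
The free germ $g=xy(x+y)(y+zx)$, considered at the end of \cite{cal}, has the logarithmic basis
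\[
x\partial_x+y\partial_y,\qquad (y+zx)\partial_z,\qquad x^2\partial_x-y^2\partial_y-z(x+y)\partial_z .
\]
Its ideal $\p$ lies in the prime $(x,y,s)$ of height $3$, so it is not the ideal of the Rees algebra. Hence derivations do not generate the logarithmic operators of $g+t^2$. So the structure theorem by itself is not stable under sums, and freeness alone would not suffice in the definition of $\mathcal C$.
\end{remark}

\section{Logarithmic symbols relative to an arbitrary divisor}

In this section $f$ is any germ, and the notations are those of section \ref{secsym}.

\subsection{Symbols of order at most three}

For $P\in R_3$, write $P|_{s=0}=\sum_{|\alpha|=3}p_\alpha\xi^\alpha$ and define
\[
\operatorname{ob}(P)=\sum_{|\alpha|=3}p_\alpha\,\partial_x^\alpha f\ \in\ \hol/I_f .
\]

\begin{theorem}\label{low}
For every germ $f$ we have $\Gr^k\V=(\Sym^k\derlog)^{**}$ for $k\le2$, and there is an exact sequence
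\[
0\to F^2\V\to F^3\V\to\bigl(\Sym^3\derlog\bigr)^{**}\stackrel{\operatorname{ob}}{\longrightarrow}\hol/I_f .
\]
\end{theorem}

\begin{proof}
The cases $k=0,1$ are clear. Let $\Delta=\sum_i\partial_{x_i}\partial_{\xi_i}$. From the definition of $N_j$,
\[
[\Delta,N_j]=N_{j+1}-N\partial_s^j .
\]
As $N$ commutes with $\partial_s$, every $P\in R$ satisfies
\begin{equation}\label{first}
N\Delta P+N_2P=0 .
\end{equation}
For $P\in R_2$, this shows that $T=P+\frac12\Delta P$ solves the equation of lemma \ref{total}. (The term $\frac12\Delta P$ is the familiar correction of Weyl ordering.) So $\Gr^2\V=R_2$. Since $N(S_1)=I_f$, it also shows that $N_2(R_2)\subset I_f$.

Let $P\in R_3$. By lemma \ref{total}, $P$ lies in $\Gr^3\V$ if and only if there are $T_2\in S_2$ and $T_1\in S_1$ with
\[
NT_2+\tfrac12N_2P=0,\qquad NT_1+\tfrac12N_2T_2+\tfrac16N_3P=0 .
\]
By (\ref{first}), the first equation means that $T_2\in\frac12\Delta P+R_2$. So the system is solvable if and only if
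\[
\tfrac14N_2\Delta P+\tfrac16N_3P\in I_f .
\]
Applying $\Delta$ to (\ref{first}) and using the commutation rule, we get $2N_2\Delta P+N_3P\in I_f$. The condition therefore becomes $\frac1{24}N_3P\in I_f$. The class of $N_3P$ in $\hol/I_f$ is $6\operatorname{ob}(P)$.
\end{proof}

\subsection{Symbols that come from no logarithmic operator}

Let $\hol=\CC\{x,y,z\}$, and consider
\begin{equation}\label{example}
f=x^{12}+y^{12}+z^{12}+z^{10}\Bigl(\frac{x^{10}y^6}{14}+\frac{x^9y^8}{15}+\frac{x^8y^{10}}{16}\Bigr).
\end{equation}
We write $J=J_f$, $J_0=(x^{11},y^{11},z^{11})$ and $\theta=x\partial_x+y\partial_y+z\partial_z$, and we put
\[
\tau=(\theta-12)f=z^{10}(x^{10}y^6+x^9y^8+x^8y^{10}),\qquad c=x-y^2 .
\]
Then $I_f=J+(\tau)$. The monomials of $\tau$ have degrees $26$, $27$ and $28$, and
\begin{equation}\label{ctau}
c\tau=x^{11}y^6z^{10}-x^8y^{12}z^{10}\in J_0\m^{16}.
\end{equation}

The partial derivatives of $f$ are congruent to $12x^{11}$, $12y^{11}$ and $12z^{11}$ modulo $\m^{25}$. Every monomial of degree at least $31$ lies in $J_0$. By Nakayama's lemma,
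\begin{equation}\label{powers}
\m^\nu=J\m^{\nu-11}\quad(\nu\ge31),\qquad\text{and hence}\qquad J_0\m^{16}\subset J\m^{16}.
\end{equation}
In particular, the singularity is isolated. The initial forms of the partial derivatives are a regular sequence, so we also have
\begin{equation}\label{initial}
J\cap\m^{26}=J\m^{15}\subset J_0+\m^{40}=J_0 .
\end{equation}

\begin{lemma}\label{roberts}
There are forms $P_j\in\hol[\xi_1,\xi_2,\xi_3]$ of degree $j\ge0$, with coefficients in $\m^{15j+1}$, such that $P_0=c$ and $NP_{j+1}=-\tau P_j$.
\end{lemma}

\begin{proof}
The form $P_1$ exists by (\ref{ctau}) and (\ref{powers}). Suppose that $P_j$ is given, with $j\ge1$. The coefficients of $\tau P_j$ lie in $\m^\nu$, where $\nu=15j+27\ge11j+31$. Applying (\ref{powers}) $j+1$ times, we get
\[
\m^\nu=J^{j+1}\m^{\nu-11(j+1)} .
\]
By lemma \ref{fft} b), $-\tau P_j$ is the image under $N$ of a form of degree $j+1$ with coefficients in $J^j\m^{\nu-11(j+1)}\subset\m^{15(j+1)+1}$.
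\end{proof}

Let $\zeta=12s+x\xi_1+y\xi_2+z\xi_3$, so that $N\zeta=\tau$. The forms
\[
P^{(k)}=\sum_{j=0}^kP_j\,\frac{\zeta^{k-j}}{(k-j)!}
\]
satisfy $NP^{(k)}=0$ and $\partial_sP^{(k)}=12P^{(k-1)}$. Thus $P^{(k)}$ is a logarithmic symbol of order $k$.

\begin{proposition}\label{nolift}
For the germ (\ref{example}) and every $k\ge3$, the logarithmic symbol $P^{(k)}$ does not belong to $\Gr^k\V$.
\end{proposition}

\begin{proof}
The equation of lemma \ref{total} commutes with $\partial_s$, so $\partial_s$ preserves $\Gr\V$. It is therefore enough to treat $k=3$. By theorem \ref{low}, we must show that $\operatorname{ob}(P^{(3)})\ne0$.

The coefficients of $P_2$ and $P_3$ lie in $\m^{31}\subset J$, so these forms do not contribute. Write $P_1=\sum p_i\xi_i$, with $p_i\in\m^{16}$, and let $f_1,f_2,f_3$ be the partial derivatives of $f$. The contribution of $P_1\zeta^2/2$ is $\frac12\sum p_i\,\theta(\theta-1)f_i$. It lies in $J$, because $\theta(\theta-1)f_i\equiv110f_i$ modulo $\m^{25}$. Hence
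\[
6\operatorname{ob}(P^{(3)})\equiv c\,\theta(\theta-1)(\theta-2)f\pmod{I_f}.
\]
Division by $\theta-12$ gives constants $\alpha$ and $\beta$ such that
\[
\theta(\theta-1)(\theta-2)f=1320f+(\theta-26)(\theta-27)\tau+\alpha\,\theta(\tau)+\beta\tau .
\]
By (\ref{ctau}) and (\ref{powers}), both monomials of $c\tau$ lie in $J$. So $c\,\theta(\tau)=\theta(c\tau)-\theta(c)\tau$ lies in $I_f$. Since $(\theta-26)(\theta-27)\tau=2x^8y^{10}z^{10}$, we obtain
\[
3\operatorname{ob}(P^{(3)})\equiv(x-y^2)\,x^8y^{10}z^{10}\equiv x^9y^{10}z^{10}\pmod{I_f}.
\]

Suppose that this monomial lies in $I_f=J+(\tau)$. By (\ref{initial}), there is $u\in\hol$ with
\[
x^9y^{10}z^{10}\equiv u\tau\pmod{J_0}.
\]
The monomials $x^9y^{10}z^{10}$ and $x^{10}y^8z^{10}$ are not in $J_0$. They have the same coefficient in $u\tau$, namely the sum of the coefficients of $x$ and $y^2$ in $u$. On the left side their coefficients are $1$ and $0$. This is a contradiction.
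\end{proof}

\begin{theorem}\label{sharp}
Let $n\ge1$ and $k\ge0$. The equality
\[
\Gr^k\V=\bigl(\Sym^k\derlog\bigr)^{**}
\]
holds for every germ $f$ in $n$ variables if and only if $n\le2$ or $k\le2$. For each $n\ge3$ there is an isolated singularity for which it fails in all orders $k\ge3$.
\end{theorem}

\begin{proof}
The case $k\le2$ is contained in theorem \ref{low}. If $n\le2$, the reflexive module $\derlog$ is free, so $Z^k=R_k$ and lemma \ref{total} applies.

For $n=3$ we use proposition \ref{nolift}. For $n>3$, add $x_4^2+\cdots+x_n^2$ to the germ (\ref{example}), and add $6(x_4\xi_4+\cdots+x_n\xi_n)$ to $\zeta$. We still have $N\zeta=\tau$, so the same forms $P_j$ define logarithmic symbols $P^{(k)}$. The third derivatives of $f$ and the algebra $\hol/I_f$ are unchanged. So $\operatorname{ob}(P^{(3)})$ is still non-zero, and we conclude as before.
\end{proof}

\end{document}
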